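\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mr}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Sharp Inverse Stability for the Distance Kernel Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance kernel embedding of Maria, Oudot and Solomon turns a metric measure space into a subset of $\C^k$, using the first $k$ eigenfunctions of its distance operator. We determine how accurately this subset determines the space. If two $(a,b)$-standard spaces with $b>2$ have embeddings at Hausdorff distance $\varepsilon$, then their Gromov--Hausdorff distance is $O(\varepsilon^{2/b}+k^{-1/(b(b+1))})$, and both terms are optimal. We also show that the convex hull of the embedding determines the space at a polynomial rate. This gives inverse stability for both persistence kernel transforms, with no definability hypothesis.
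\end{abstract}

\section{Introduction}

A shape descriptor is most useful when shapes with similar descriptors are themselves similar. For subsets of Euclidean space, the Persistent Homology Transform (PHT) and the Euler Characteristic Transform (ECT) lose no information. Maria, Oudot and Solomon \cite{MOS} carried these transforms over to abstract metric measure spaces. They first map a space $X$ to $\C^k$ by the \emph{distance kernel embedding} $\Phi_k$, and then apply the Euclidean transforms.

Their construction rests on an inverse theorem, which bounds $d_{GH}(X,Y)$ in terms of the Hausdorff distance between $\Phi_k(X)$ and $\Phi_k(Y)$. That bound contains error terms which can grow with $k$. The purpose of this paper is to replace it by a bound that tends to zero uniformly, and to find the best such bound.

\subsection{Prior Work}

The PHT and ECT were introduced by Turner, Mukherjee and Boyer \cite{TMB}. Their injectivity on compact definable sets is due to Curry, Mukherjee and Turner \cite{CMT} and to Ghrist, Levanger and Mai \cite{GLM}.

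Let $E_{X,k}$ be the pointwise error made by truncating the eigenfunction expansion of $d_X$ after $k$ terms, and let $\varepsilon=d_H(\Phi_k(X),\Phi_k(Y))$. The inverse theorem of \cite[\S6]{MOS} reads
\begin{equation}\label{eq:MOS}
d_{GH}(X,Y)\le 2\varepsilon\min\Big\{\max_X\|\Phi_k\|,\max_Y\|\Phi_k\|\Big\}+\varepsilon^2+\|E_{X,k}\|_\infty+\|E_{Y,k}\|_\infty .
\end{equation}
The estimates for these quantities in \cite[\S7]{MOS} do not tend to zero with $k$. The obstacle is real: Example~\ref{ex:diverge} gives standard spaces with $\|E_{X,k}\|_\infty\gtrsim k^{1/2-1/b}$. The same paper shows that the full embedding determines the metric when one measure is absolutely continuous with respect to the other. For the transforms, it treats exact equality of the embedded versions, assuming that the images are definable. (We cite the arXiv version. As we recall it, the conference version also states a bound for doubling spaces, whose error term depends on the pair and comes with no rate.)

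Related questions have been studied for multidimensional scaling, which uses the squared distance as kernel. Kroshnin, Stepanov and Trevisan \cite{KST} recover the metric almost everywhere under a trace class hypothesis, by averaging over small balls; see also Lim and M\'emoli \cite{LM}. Ma and Stepanov \cite{MS} show that this hypothesis and the recovery formula fail on some projective spaces. Ishiki \cite{I} approximates distance functions by applying the distance operator to spectral projections of bump functions, and Lemma~\ref{lem:tail}(i) is a quantitative form of that idea. The passage from $L^2$ bounds to pointwise bounds for Lipschitz functions is taken from \cite{MOS}. The difficulty specific to our problem is that only the two \emph{sets} are compared, so the two measures may be unrelated.

\subsection{Results}

For $0<a\le1$ and $b>0$, let $\M(a,b)$ be the class of compact metric spaces of diameter at most $1$, equipped with a Borel probability measure such that
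\[\mu(B(x,r))\ge ar^b\qquad\text{for all $x$ and all }0<r\le1 .\]
Balls are closed. Up to rescaling and the value of $a$, these are the $(a,b)$-standard spaces of \cite{MOS}. They include the closed Riemannian manifolds of dimension $b$.

Sections~\ref{sec:kernel} and~\ref{sec:error} fix notation and prove $L^2$ error bounds. In Section~\ref{sec:inverse} we prove the inverse theorem. It needs no assumption on multiplicities or signs of eigenfunctions. Below, $C$ and $c$ are positive constants depending only on $a$ and $b$.

\begin{mr}[Theorem~\ref{thm:main}]
Let $X,Y\in\M(a,b)$ and $d_H(\Phi_k(X),\Phi_k(Y))\le\varepsilon\le1$. If $b>2$, then
\[d_{GH}(X,Y)\le C\big(\varepsilon^{2/b}+k^{-1/(b(b+1))}\big).\]
The same holds with $\varepsilon^{2/b}$ replaced by $\varepsilon\sqrt{\log(e/\varepsilon)}$ if $b=2$, and by $\varepsilon$ if $b<2$.
\end{mr}

Section~\ref{sec:lower} shows that this is optimal for every $b>2$, in the whole range of $k$ and $\varepsilon$.

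\begin{mr}[Theorem~\ref{thm:lower}]
Let $b>2$. For every $k\ge1$ and $0\le\varepsilon\le1$ there are finite spaces $X,Y\in\M(a,b)$ with $d_H(\Phi_k(X),\Phi_k(Y))\le\varepsilon$ and
\[d_{GH}(X,Y)\ge c\big(\varepsilon^{2/b}+k^{-1/(b(b+1))}\big).\]
\end{mr}

In Section~\ref{sec:transforms} we turn to the transforms. For definable images, the results above give the optimal rate for the embedded transforms when $b>2$ (Corollary~\ref{cor:definable}). Without definability we use only the first birth time in each direction, which determines the convex hull of the embedding.

\begin{mr}[Theorems~\ref{thm:hull} and~\ref{thm:inj}, Corollary~\ref{cor:PKT}]
If the intrinsic, or the embedded, persistence kernel transforms of $X,Y\in\M(a,b)$ are within bottleneck distance $\varepsilon$ in every direction, then
\[d_{GH}(X,Y)\le C\big(\varepsilon+k^{-1/b}\big)^{16/((b+2)^2(b+6))}.\]
Any two compact spaces with fully supported measures whose transforms agree for all $k$ are isometric.
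\end{mr}

We do not claim that this last exponent is optimal, and we do not determine the optimal rates for $b\le2$.

\section{The Distance Kernel Embedding}\label{sec:kernel}

Let $(X,d,\mu)$ be a compact metric space with a finite measure of full support. The operator $D\rho=\int d(\cdot,x)\rho(x)\,d\mu(x)$ on $L^2(\mu)$ is compact and self-adjoint. List its nonzero eigenvalues so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$, and choose real orthonormal eigenfunctions $\phi_i$. These are continuous. If the list is finite, continue it with $\lambda_i=0$ and $\phi_i=0$.

\begin{definition}[\cite{MOS}]
Put $\alpha_i=\sqrt{\lambda_i}\,\phi_i$, where $\sqrt{-1}$ has positive imaginary part. The \emph{distance kernel embedding} is $\Phi_k=(\alpha_1,\dots,\alpha_k)\colon X\to\C^k$. We write $\Phi$ for the full sequence.
\end{definition}

Scaling the measure does not change $\Phi_k$, and scaling the metric by $t$ multiplies it by $\sqrt t$. We give $\C^k$ the Euclidean norm $\|\cdot\|$ and the bilinear form $[z,w]=\sum z_iw_i$. We also use the seminorm $\|z\|_X=(\sum|\lambda_i||z_i|^2)^{1/2}$.

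For probability measures $m,m'$ on $X$, write
\[d_m=\int d(\cdot,x)\,dm(x),\qquad d(m,m')=\int d_m\,dm',\qquad \Phi_k(m)=\int\Phi_k\,dm .\]
Points are identified with Dirac masses. Let $\Pi_k$ be the orthogonal projection onto the span of $\phi_1,\dots,\phi_k$. Since $\langle d_m,\phi_i\rangle=\lambda_i\int\phi_i\,dm$, we have
\begin{equation}\label{eq:basic}
\Pi_kd_m=[\Phi_k(\cdot),\Phi_k(m)],\qquad \|\Pi_k(d_m-d_{m'})\|_2=\|\Phi_k(m)-\Phi_k(m')\|_X .
\end{equation}
Put $\tau_k=\tau_k(X)=\sup_x\|d_x-\Pi_kd_x\|_2$ for $k\ge0$. By convexity, $\|d_m-\Pi_kd_m\|_2\le\tau_k$ for every $m$.

We write $\lesssim$ for inequality up to a constant depending only on $a,b$, and we set $\beta=1+b/2$.

\section{Error Bounds}\label{sec:error}

Throughout this section $X\in\M(a,b)$. Then $|\lambda_i|\le1$, so $\|z\|_X\le\|z\|$. For $r\le1$, a maximal set of points at mutual distances greater than $r$ shows that $X$ is covered by at most $2^b/(ar^b)$ balls of radius $r$.

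\begin{lemma}\label{lem:tail}
{\rm(i)} $\tau_k\lesssim|\lambda_{k+1}|^{1/\beta}$ for $k\ge0$. \ {\rm(ii)} $|\lambda_k|\lesssim k^{-\beta/b}$ and $\tau_k\lesssim k^{-1/b}$ for $k\ge1$.
\end{lemma}

\begin{proof}
(i) Let $\rho$ be the indicator of $B(x,r)$ divided by its measure. Then $|d_x-D\rho|\le r$ everywhere, so
\[\|d_x-\Pi_kd_x\|_2\le r+|\lambda_{k+1}|(ar^b)^{-1/2}.\]
Take $r=|\lambda_{k+1}|^{1/\beta}$, or let $r\to0$ if $\lambda_{k+1}=0$.

(ii) This is the classical finite rank argument. Define $r$ by $2^b/(ar^b)=k/2$. We may assume $r\le1$, since otherwise $k$ is bounded. Replace the first argument of $d$ by a nearest centre in a cover by at most $k/2$ balls of radius $r$. This gives an operator of rank at most $k/2$ within Hilbert--Schmidt distance $r$ of $D$. Hence $\frac k2\lambda_k^2\le\sum_{i>k/2}\lambda_i^2\le r^2$. The bound on $\tau_k$ follows from (i).
\end{proof}

The vectors $\Phi_k(x)$ may be large, but their averages are controlled uniformly in $k$. Let $N_b(r)$ be $r^{1-b/2}$ if $b>2$, $\sqrt{\log(e/r)}$ if $b=2$, and $1$ if $b<2$.

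\begin{lemma}\label{lem:pair}
Let $m=\rho\mu$ and $m'$ be probability measures on $X$, and let $z\in\C^k$.
\begin{enumerate}
\item[(i)] $\big|[\Phi_k(m),z]-d(m,m')\big|\le\tau_k\|\rho\|_2+\|\Phi_k(m)\|\,\|z-\Phi_k(m')\|$.
\item[(ii)] $\|\Phi_k(m)\|\le\|\rho\|_2$.
\item[(iii)] If $r\le1$ and $\|\rho\|_2\lesssim r^{-b}$, then $\|\Phi_k(m)\|\lesssim N_b(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:basic}, $[\Phi_k(m),\Phi_k(m')]=\langle\rho,\Pi_kd_{m'}\rangle$, while $d(m,m')=\langle\rho,d_{m'}\rangle$. So (i) follows from Cauchy--Schwarz. Next, $\|\Phi_k(m)\|^2\le\sum_i|\lambda_i|\langle\rho,\phi_i\rangle^2$, which gives (ii).

For (iii), the terms with $|\lambda_i|\le r^{2\beta}$ contribute $\lesssim r^{2\beta-2b}=r^{2-b}$. By Lemma~\ref{lem:tail}(i), those with $t/2<|\lambda_i|\le t$ contribute at most
\[\frac2t\sum_{|\lambda_i|\le t}\langle d_m,\phi_i\rangle^2\lesssim t^{2/\beta-1}.\]
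Summing over dyadic $t\in[r^{2\beta},1]$ gives $\lesssim N_b(r)^2$.
\end{proof}

\begin{lemma}\label{lem:conc}
For every probability measure $m$, every $x\in X$ and every $j\ge0$,
\[\|\Phi_j(m)-\Phi_j(x)\|_X\le d(x,m)\lesssim\big(\|\Phi_j(m)-\Phi_j(x)\|+\tau_j\big)^{1/\beta}.\]
\end{lemma}

\begin{proof}
Put $t=d(x,m)\le1$. The function $d_m-d_x$ is bounded by $t$, which gives the first inequality by \eqref{eq:basic}. It is $2$-Lipschitz and equals $t$ at $x$, so it is at least $t/2$ on $B(x,t/4)$. Therefore
\[t^\beta\lesssim\|d_m-d_x\|_2\le\|\Phi_j(m)-\Phi_j(x)\|+2\tau_j.\qedhere\]
\end{proof}

\section{Inverse Results}\label{sec:inverse}

Let $X$ and $Y$ have measures $\mu,\nu$ and eigenvalues $\lambda_i,\nu_i$. We write $\Phi_k$ for both embeddings. The truncated expansion approximates $d_X$ after averaging \emph{one} variable against $\mu$, whatever the other variable is. Likewise it approximates $d_Y$ after averaging one variable against $\nu$. We therefore average one variable against each measure.

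\subsection{Inverse Stability}

\begin{theorem}\label{thm:main}
Let $X,Y\in\M(a,b)$ and $d_H(\Phi_k(X),\Phi_k(Y))\le\varepsilon$. For every $0<r\le1$,
\begin{equation}\label{eq:main}
d_{GH}(X,Y)\lesssim r+k^{-1/b}r^{-b}+\varepsilon N_b(r).
\end{equation}
In particular, for $\varepsilon\le1$ we have $d_{GH}(X,Y)\lesssim k^{-1/(b(b+1))}+\omega_b(\varepsilon)$, where $\omega_b(\varepsilon)$ is $\varepsilon^{2/b}$, $\varepsilon\sqrt{\log(e/\varepsilon)}$ or $\varepsilon$ according as $b>2$, $b=2$ or $b<2$.
\end{theorem}

\begin{proof}
Cover $Y$ by $\lesssim r^{-b}$ balls $B(y_j,r)$. For $x\in X$, the ball $B(x,r)$ is the union of the closed sets
\[A_j=\big\{x'\in B(x,r):\ \Phi_k(x')\text{ is within $\varepsilon$ of }\Phi_k(B(y_j,r))\big\}.\]
Choose $j$ with $\mu(A_j)\gtrsim r^{2b}$. Put $f(x)=y_j$, and let $m_x$ be the normalized restriction of $\mu$ to $A_j$. Its density has $L^2$ norm $\lesssim r^{-b}$. The closed $\varepsilon$-neighbourhood of $\conv\Phi_k(B(f(x),r))$ is convex. Hence there is a probability measure $m_x'$ on $B(f(x),r)$ with $\|\Phi_k(m_x)-\Phi_k(m_x')\|\le\varepsilon$.

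Exchanging the roles of $X$ and $Y$ gives, for each $y\in Y$, a point $g(y)\in X$ and measures $n_y$ on $B(y,r)$ and $n_y'$ on $B(g(y),r)$ with the same properties.

Apply Lemmas~\ref{lem:tail} and~\ref{lem:pair} once in $X$ and once in $Y$. They show that $[\Phi_k(m_x),\Phi_k(n_y)]$ differs from each of $d_X(m_x,n_y')$ and $d_Y(m_x',n_y)$ by $\lesssim k^{-1/b}r^{-b}+\varepsilon N_b(r)$. These two numbers are within $2r$ of $d_X(x,g(y))$ and $d_Y(f(x),y)$, respectively. Thus
\[|d_X(x,g(y))-d_Y(f(x),y)|\le\Delta\qquad\text{for all }x,y,\]
where $\Delta$ is a constant multiple of the right side of \eqref{eq:main}.

Taking $y=f(x)$ gives $d_X(x,gf(x))\le\Delta$. Taking $y=f(x')$ then gives
\[|d_X(x,x')-d_Y(f(x),f(x'))|\le2\Delta,\]
and the same argument applies to $g$. So the union of the graphs of $f$ and $g$ is a correspondence of distortion at most $2\Delta$, which proves \eqref{eq:main}. For the last assertion take $r=\max\{k^{-1/(b(b+1))},\varepsilon^{\min(1,2/b)}\}$.
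\end{proof}

The next theorem uses only the convex hulls. Its proof relies on the fact that both lists of eigenvalues are ordered.

\begin{theorem}\label{thm:hull}
Let $X,Y\in\M(a,b)$ and $d_H(\conv\Phi_k(X),\conv\Phi_k(Y))\le\varepsilon$. Then
\[d_{GH}(X,Y)\lesssim(\varepsilon+k^{-1/b})^{16/((b+2)^2(b+6))}.\]
\end{theorem}

\begin{proof}
We may assume $\sigma:=\varepsilon+k^{-1/b}\le1$. Put $\delta=\sigma^{1/\beta}$ and $t=\delta^{2\beta/(\beta+2)}$, so that $\sigma\le\delta\le\delta t^{-1/2}=t^{1/\beta}$.

Fix $y\in Y$. The point $\Phi_k(y)$ is within $\varepsilon$ of a finite convex combination $\sum\theta_l\Phi_k(x_l)$. Each $\Phi_k(x_l)$ is within $\varepsilon$ of $\Phi_k(n_l)$ for some probability measure $n_l$ on $Y$. Lemma~\ref{lem:conc}, applied to $\sum\theta_ln_l$, gives $\sum\theta_ld_Y(y,n_l)\lesssim\delta$. Choose $l$ with $d_Y(y,n_l)\lesssim\delta$ and put $g(y)=x_l$. The first inequality of that lemma gives $\|\Phi_k(g(y))-\Phi_k(y)\|_Y\lesssim\delta$. Symmetrically, there is $f\colon X\to Y$ with $\|\Phi_k(f(x))-\Phi_k(x)\|_X\lesssim\delta$. Let $\mathcal R$ be the union of the graphs of $f$ and $g$.

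Let $m_x$ and $n_y$ be the normalized restrictions of $\mu$ to $B(x,\delta)$ and of $\nu$ to $B(y,\delta)$. Choose probability measures $m_x'$ on $Y$ and $n_y'$ on $X$ whose images under $\Phi_k$ are within $\varepsilon$ of $\Phi_k(m_x)$ and $\Phi_k(n_y)$. Since $\sigma\delta^{-b/2}=\delta$, Lemma~\ref{lem:pair}(i),(ii), applied in both spaces, gives
\begin{equation}\label{eq:mixed}
|d_X(x,n_y')-d_Y(m_x',y)|\lesssim\delta\qquad\text{for all }x,y.
\end{equation}

Let $j\le k$ be the largest index with $|\lambda_j|,|\nu_j|>t$, or $j=0$ if there is none. By symmetry we may assume that $j=k$ or $|\lambda_{j+1}|\le t$. In both cases $\tau_j(X)\lesssim t^{1/\beta}$. On the first $j$ coordinates we have $\|z\|\le t^{-1/2}\min\{\|z\|_X,\|z\|_Y\}$. So for $(x,y)\in\mathcal R$, consecutive points of the list
\[\Phi_j(x),\quad\Phi_j(y),\quad\Phi_j(n_y),\quad\Phi_j(n_y')\]
are at distance $\lesssim\delta t^{-1/2}=t^{1/\beta}$. Lemma~\ref{lem:conc} now gives $d_X(x,n_y')\lesssim t^{1/\beta^2}$, and \eqref{eq:mixed} gives the same bound for $d_Y(m_x',y)$. For $(x,y),(\bar x,\bar y)\in\mathcal R$ we conclude that
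\[|d_X(x,\bar x)-d_Y(y,\bar y)|\le d_X(\bar x,n'_{\bar y})+|d_X(x,n'_{\bar y})-d_Y(m_x',\bar y)|+d_Y(m_x',y)\lesssim t^{1/\beta^2}.\]
Finally, $t^{1/\beta^2}=\sigma^{16/((b+2)^2(b+6))}$.
\end{proof}

\subsection{Injectivity}

The same averaging removes the absolute continuity hypothesis from the injectivity result of \cite{MOS}.

\begin{theorem}\label{thm:inj}
Let $X,Y$ be compact metric spaces with finite measures of full support. If $\conv\Phi_k(X)=\conv\Phi_k(Y)$ for all $k$, then $X$ and $Y$ are isometric.
\end{theorem}

\begin{proof}
Each $d_x$ is a uniform limit of functions $D\rho$, as in Lemma~\ref{lem:tail}. So $\Pi_kd_m\to d_m$ in $L^2(\mu)$ for every probability measure $m$. If $\Phi(m)=\Phi(x)$, then $d_m=d_x$ by \eqref{eq:basic} and continuity. Evaluating at $x$ shows that $m$ is the Dirac mass at $x$.

Hence $\Phi$ is injective, and each $\Phi(x)$ is an extreme point of the compact convex set $\{\Phi(m)\}\subset\C^{\mathbb N}$. This set is the closed convex hull of the compact set $\Phi(X)$, so by Milman's theorem it has no other extreme points. It is also determined by its projections $\conv\Phi_k(X)$. Thus $\Phi(X)=\Phi(Y)$, and we may identify $X$ and $Y$ as topological spaces.

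Put $K_k(z,z')=[\Phi_k(z),\Phi_k(z')]$. For each $z'$ we have $K_k(\cdot,z')\to d_X(\cdot,z')$ in $L^2(\mu)$, with uniformly bounded norms. So $K_k\to d_X$ in $L^2(\mu\otimes\nu)$. Fixing $z$ instead shows that $K_k\to d_Y$ in $L^2(\mu\otimes\nu)$. Both metrics are continuous and $\mu\otimes\nu$ has full support, so $d_X=d_Y$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Call a space \emph{$k$-generic} if $|\lambda_1|>\dots>|\lambda_k|>|\lambda_{k+1}|$ and $\langle\phi_i,|\phi_i|\rangle>0$ for $i\le k$. The second condition is the sign convention proposed in \cite{MOS}. Together they leave no choice in $\Phi_k$.

\begin{theorem}\label{thm:lower}
Let $b>2$. For every $k\ge1$ and $0\le\varepsilon\le1$ there are finite $k$-generic spaces $X,Y\in\M(1,b)$ with
\[d_H(\Phi_k(X),\Phi_k(Y))\le\varepsilon,\qquad d_{GH}(X,Y)\gtrsim\varepsilon^{2/b}+k^{-1/(b(b+1))}.\]
\end{theorem}

We first show that, for $b>2$, a small perturbation of one space can imitate the higher coordinates of another. We then construct one pair of spaces for each of the two terms. In both pairs, $Y$ has an extra cluster whose points lie over all the points of a large subset of $X$.

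\subsection{Finite Metric Measure Spaces}

We allow any total mass, and identify a symmetric kernel with its integral operator. A finite space $Z$ is \emph{$c$-thick} if $\mu(B(z,r))\ge\min\{\mu(Z),cr^b\}$ for all $z$ and all $r>0$. Normalizing its measure and multiplying its metric by $(c/\mu(Z))^{1/b}$ puts it in $\M(1,b)$.

The following operation, which we call \emph{splitting}, removes the diagonal of a kernel $K$. Replace each point $z$ with $K(z,z)\ne0$ by $M_z\ge2$ copies of mass $\mu(z)/M_z$. Keep the values of $K$ between copies of different points. Use the value $K(z,z)M_z/(M_z-1)$ between distinct copies of $z$, and $0$ on the diagonal. The new kernel is the pullback of $K$ plus a term which, on the copies of $z$, is the matrix
\[\frac{K(z,z)}{M_z-1}(J-M_zI),\]
where $J$ is the all-ones matrix. So the old eigenfunctions and eigenvalues persist. The new eigenvalues are $-K(z,z)\mu(z)/(M_z-1)$, and their eigenfunctions vanish at unsplit points.

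\begin{prop}\label{prop:hide}
Let $b>2$ and $\varepsilon\ge0$. Let $g\colon Y\to X$ be a surjection of finite $c$-thick spaces with $\mu=g_*\nu$. Let $K_1(y,y')=d_X(g(y),g(y'))$ have rank $m\le k$. Assume:
\begin{enumerate}
\item[(H1)] The range of $K_1$ contains the constants and is orthogonal in $L^2(\nu)$ to the range of $d_Y-K_1$. Every nonzero eigenvalue of $K_1$ exceeds $\|d_Y-K_1\|_{\rm op}$ in modulus.
\item[(H2)] Each fibre $g^{-1}(x)$ contains a point $u(x)$ at which the coordinates of $Y$ satisfy $\sum_{m<i\le k}|\alpha_i(u(x))|^2\le\varepsilon^2$.
\end{enumerate}
Then there are finite, $k$-generic, $4^{-b}c$-thick spaces $X',Y'$ of total mass $\nu(Y)$ with $d_H(\Phi_k(X'),\Phi_k(Y'))\le2\varepsilon$. They can be taken arbitrarily close to $X$ and $Y$ in the Gromov--Hausdorff distance.
\end{prop}

\begin{proof}
Fix $\gamma\in(1/b,1/2)$, let $\delta\to0$, and put $s=\delta^\gamma$. Then $\sqrt\delta=o(s)$ and $s^b=o(\delta)$. This is where $b>2$ is used. Constants in this proof may depend on all the data except $\delta$.

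\emph{Coordinates.} For small $s$, the kernel $K_1+s$ has the same range as $K_1$ and still has the eigenvalue property in (H1). So we can write
\[d_Y+s=\sum_{i\le k}\sigma_i\,a_i\otimes a_i+R,\qquad\sigma_i=\pm1,\]
with the following properties. The real functions $a_i$ are orthogonal, with nonincreasing squared norms $\ell_i\ge0$. The range of $R$ is orthogonal to them, and $\|R\|_{\rm op}\le\ell_k$. The first $m$ terms add up to $K_1+s$, so $a_1,\dots,a_m$ are constant on fibres. For $i>m$ we have $|a_i|=|\alpha_i|$. Choose signs so that $\int a_i|a_i|\,d\nu\ge0$.

Give $Z=Y\sqcup X$ the measure $\bar\mu=\delta\nu+(1-\delta)\mu$, and extend $g$ by the identity on $X$. Then $g_*\bar\mu=\mu$. Extend $a_i$ to $X$ by $a_i(x)=a_i(u(x))$ for $i\le m$, and by $a_i(x)=0$ for $i>m$. The $a_i$ are orthogonal in $L^2(\bar\mu)$. Their squared norms are $\bar\ell_i=\ell_i$ for $i\le m$ and $\bar\ell_i=\delta\ell_i$ for $i>m$.

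Let $\Omega$ be a finite probability space carrying independent variables $\omega_1,\dots,\omega_k$. Each equals $\sqrt2$ with probability $1/3$ and $-1/\sqrt2$ otherwise, so it has mean $0$ and variance $1$. Put $e_i(z,\omega)=\omega_i\mathbf 1[a_i(z)\ge0]$. On both $Y\times\Omega$ and $Z\times\Omega$, the $e_i$ are orthogonal to each other and to all functions of $z$ alone. Their squared norms there, $p_i$ and $\bar p_i$ respectively, are bounded above and below by positive constants. For a constant $L\ge1$, define
\[t_i=L^{k+1-i}\sqrt\delta,\qquad\tilde a_i=a_i+t_ie_i\quad(i\le k),\qquad\hat a_i=a_i-\frac{\delta\ell_i}{t_i\bar p_i}\,e_i\quad(m<i\le k).\]
The $\tilde a_i$ are orthogonal on $Y\times\Omega$. The $\tilde a_i$ and $\hat a_i$ together are orthogonal on $Z\times\Omega$.

\emph{Kernels.} On $Y\times\Omega$ and $Z\times\Omega$ respectively, put
\begin{align*}
K^Y&=\sum_{i\le k}\sigma_i\,\tilde a_i\otimes\tilde a_i+R=d_Y+s+O(\sqrt\delta),\\
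K^X&=\sum_{i\le k}\sigma_i\,\tilde a_i\otimes\tilde a_i-\sum_{m<i\le k}\sigma_i\,\hat a_i\otimes\hat a_i=d_X(g(\cdot),g(\cdot))+s+O(\sqrt\delta).
\end{align*}
The eigenvalues belonging to $\tilde a_i$ have moduli $\ell_i+t_i^2p_i$ and $\bar\ell_i+t_i^2\bar p_i$. Those belonging to $\hat a_i$ are $O(\delta)$, uniformly in $L$. Fix $L$ large. Then in both kernels the eigenvalues of $\tilde a_1,\dots,\tilde a_k$ strictly decrease in modulus, are at least $\delta$ in modulus, and exceed all the others.

\emph{Metrics.} Split each point of mass $\theta$ into $\lfloor\theta/(cs^b)\rfloor$ copies, and call the results $Y'$ and $X'$. Every $\theta$ is at least a constant times $\delta$. So the numbers of copies tend to infinity, and each copy has mass in $[cs^b,2cs^b]$. The new eigenvalues are $O(s^{b+1})=o(\delta)$.

The value between two distinct points is now the distance between their projections to $Y$, or to $X$, plus $(1+o(1))s$. Hence both kernels are metrics, and they converge to $Y$ and $X$. A ball of radius $r\le4s$ has mass at least $cs^b\ge c(r/4)^b$. A ball of radius $r>4s$ contains the preimage of a ball of radius $r/2$. This proves thickness.

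\emph{Embeddings.} In both spaces the first $k$ coordinates are $\sqrt{\sigma_i}\,\tilde a_i$. They obey the sign convention, because
\[\tfrac13(x+2t)^2+\tfrac23(x-t)|x-t|>x^2\qquad(x\ge0,\ t>0)\]
shows that $\int\tilde a_i|\tilde a_i|>\int a_i|a_i|\ge0$ for both measures. Finally, $\Phi_k(Y')\subset\Phi_k(X')$, and the remaining points of $\Phi_k(X')$ are the images of pairs $(x,\omega)$ with $x\in X$. By (H2), such an image is within $\varepsilon+O(\sqrt\delta)$ of the image of $(u(x),\omega)$, and equals it if $\varepsilon=0$.
\end{proof}

We will check the triangle inequality by the following criterion.

\begin{lemma}\label{lem:cluster}
Let $K$ be a symmetric kernel with zero diagonal on a finite set partitioned into clusters. Suppose its values between different clusters lie in $[0.9,1.1]$. Suppose each cluster has a \emph{scale} $\ell\in(0,1/2]$ such that values between its distinct points lie in $[\ell,2\ell]$, and such that $K(y,\cdot)$ varies by at most $\ell$ on it for each outside point $y$. Then $K$ is a metric. If moreover each cluster has mass at least $1$ and each of its points has mass at least $c\ell^b$, where $c\le1$, then the space is $2^{-b}c$-thick.
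\end{lemma}

\begin{proof}
A triangle in one cluster or in three clusters has sides within a factor $2$ of each other. For a triangle in two clusters, the side inside a cluster is at most $1$ and is at least the difference of the other two. For thickness, a ball of radius $r$ contains its centre, contains the whole cluster if $r\ge2\ell$, and is the whole space if $r\ge2$.
\end{proof}

\subsection{Building Blocks}

Let $G=\F_2^{2l}$, $n=4^l$ and $h=n^{-1/2}$. Let $\theta(x)=x_1x_2+\dots+x_{2l-1}x_{2l}$ be the standard bent function \cite{R}. Define matrices
\[S_{xx'}=h(-1)^{\theta(x+x')},\qquad F_{xx'}=h(-1)^{x\cdot x'}.\]
The matrix $F$ is symmetric and orthogonal. Also $FSF$ is diagonal with entries $(-1)^{\theta(x)}$, as one checks for $l=1$ and extends by tensor products. So $Q=(I-S)/2$ is an orthogonal projection that kills constants, and each column of $QF$ is a column of $F$ or zero.

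Let $q_x$ and $f_x$ be the columns of $\sqrt2Q$ and $\sqrt2QF$. Then
\begin{equation}\label{eq:frames}
\begin{gathered}
\langle q_x,q_{x'}\rangle=I_{xx'}-S_{xx'},\qquad|\langle q_x,f_{x'}\rangle|\le2h,\qquad|\langle f_x,f_{x'}\rangle|\le2,\\
\sum_xq_xq_x^T=\sum_xf_xf_x^T=2Q,\qquad\sum_xq_x=0 .
\end{gathered}
\end{equation}
The matrix $d_G=(1+h)J-I-S$ is a metric on $G$ with nonzero values $1$ and $1+2h$. Its range is $\ker Q$. Its nonzero eigenvalues are $(1+h)n-2$, on constants, and $-2$.

For vector-valued functions $A,B$ put
\[(A\odot B)(y,y')=\langle A(y),B(y')\rangle+\langle B(y),A(y')\rangle .\]
The range of this kernel lies in the span of the components of $A$ and $B$. Suppose that $\int AA^T$, $\int BB^T$ and $\int AB^T$ are the multiples $g_{AA},g_{BB},g_{AB}$ of one orthogonal projection. Applying the kernel to $\langle v,A\rangle$ and $\langle v,B\rangle$ shows that its nonzero eigenvalues are among
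\begin{equation}\label{eq:eig}
g_{AB}\pm\sqrt{g_{AA}g_{BB}} .
\end{equation}

\begin{example}\label{ex:diverge}
The matrix $\frac14n^{-1/b}(3J-2I-\sqrt n\,S)$ is a metric on $G$. With the uniform measure it gives a space $X\in\M(1,b)$. For large $n$, the first $k=\dim\ker Q\asymp n$ eigenfunctions span $\ker Q$. Hence
\[E_{X,k}(x,x)=\tfrac18n^{-1/b}(\sqrt n-2)(1-h)\asymp k^{1/2-1/b}.\]
So for $b>2$ the additive error in \eqref{eq:MOS} is unbounded on $\M(1,b)$.
\end{example}

In the next two constructions, $M$ is a large absolute constant and $n$ is large in terms of $M$ and $b$. Constants in $O(\cdot)$ are absolute. The symbols $\sigma,\tau$ range over $\{\pm1\}$.

\subsection{The Dependence on $k$}

\begin{prop}\label{prop:k}
Let $b>2$. For large $n$ there are spaces satisfying the hypotheses of Proposition~\ref{prop:hide} with $\varepsilon=0$, some $k\ge n^{b+1}$, and $c$ depending only on $b$. They have total mass $\asymp n$, and $d_{GH}(X,Y)\ge0.4$.
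\end{prop}

\begin{proof}
Let $X=(G,d_G)$. Let $\Gamma$ be an $\F_2$-vector space of cardinality $N\in[n^b,2n^b)$. The fibre over $x$ consists of points $u_x$, $w_x$ and $v_{x,\gamma,\sigma,\tau}$ for $\gamma\in\Gamma$. Their masses, and five functions on them, are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
&\text{mass}&A&B&C&U&\psi\\\hline
u_x&\zeta/N&0&0&0&q_x&0\\
v_{x,\gamma,\sigma,\tau}&1/(4N)&q_x+c_1h\sigma f_x&\frac12M^2h^2q_x+c_2h\sigma f_x&M^2h^2q_x-Mh\sigma f_x&0&-h^2\\
w_x&h^2&\rho q_x&q_x&q_x&0&1
\end{array}
\]
Here $\zeta>0$ is a small constant depending on $M$, and
\[\rho=\tfrac12-5h,\qquad c_1=M+\rho/M,\qquad c_2=(1+M^4h^2/2)/M,\qquad\kappa=2\rho(1-h).\]
Let $H$ be the kernel $h^2\tau\tau'(-1)^{x\cdot x'+\gamma\cdot\gamma'}$ on pairs of $v$-points, and zero elsewhere. Put
\[K_2=A\odot B-\kappa\,\psi\otimes\psi+H,\qquad K_3=U\odot C,\qquad K=K_1+K_2+K_3 .\]
The space $Y$ is obtained from $K$ by splitting each $v$-point into three.

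\emph{The metric.} For points over $x$ and $x'$, \eqref{eq:frames} gives
\begin{align*}
K(u,u')&=d_G(x,x'),\\
K(u,v'),\ K(v,v')&=d_G(x,x')+M^2h^2I_{xx'}+O(Mh^2),\\
K(u,w')&=1+h-2S_{xx'},\\
K(v,w')&=1+h-2S_{xx'}+\tfrac14M^2h^2I_{xx'}+O(Mh^2).
\end{align*}
Also $K(w_x,w_x)=0$, and $K(w_x,w_{x'})\in[10h,14h]$ for $x\ne x'$.

We apply Lemma~\ref{lem:cluster} with $n+1$ clusters. For each $x$, the point $u_x$ and the $v$-points over $x$ form a cluster of scale $0.9M^2h^2$. All the $w_x$ together form a cluster of scale $10h$. All masses are $\gtrsim1/N\asymp h^{2b}$, and the $w_x$ have mass $h^2\ge h^b$. So $Y$ is a metric space, thick with a constant depending only on $b$, and the same is true of $X$. Since $Y$ has $n+1$ points at mutual distance at least $0.9$ and $X$ has $n$ points, $d_{GH}(X,Y)\ge0.45$.

\emph{Orthogonality.} All fibres have the same mass, which is greater than $1$. So the range of $K_1$ is the pullback of $\ker Q$, and its nonzero eigenvalues exceed $2$ in modulus.

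The integral of each of $A,B,C,U$ over the fibre of $x$ is a fixed multiple of $q_x$. So their components are orthogonal to the range of $K_1$. They are orthogonal to $\psi$ because $\sum q_x=0$. The function $\psi$ has integral zero on each fibre. The range of $H$ consists of functions odd in $\tau$, so it is orthogonal to all of these. The support of $U$ is disjoint from those of $A,B,C$. Finally,
\[\int AC^T=2h^2(M^2-c_1M+\rho)\,Q=0,\qquad\int BC^T=2h^2\big(\tfrac12M^4h^2-c_2M+1\big)\,Q=0 .\]
Thus $K_1$, $A\odot B$, $\psi\otimes\psi$, $H$ and $K_3$ have mutually orthogonal ranges.

\emph{The spectrum.} By \eqref{eq:eig}, $\|A\odot B\|_{\rm op}=O(h)$ and $\|K_3\|_{\rm op}=O(Mh\sqrt{\zeta/N})$. We have $\kappa\|\psi\|_2^2=1+o(1)$. The kernel $H$ comes from a symmetric Hadamard matrix of order $nN$, so it has $nN$ eigenvalues $\pm h/\sqrt N$. Splitting adds eigenvalues of size $O(M^2h^2/N)$. This proves (H1).

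Choose $\zeta$ so that $\|K_3\|_{\rm op}<h/\sqrt N$, and take $k=nN$. The first $k$ eigenvalues of $Y$ have modulus at least $h/\sqrt N$, so they come from $K_1$ and $K_2$. Every function in the range of $K_2$ vanishes at $u_x$. This proves (H2) with $\varepsilon=0$.
\end{proof}

\subsection{The Dependence on $\varepsilon$}

\begin{prop}\label{prop:eps}
Let $b>2$ and $\eta=n^{-1/b}$. For large $n$ there are spaces satisfying the hypotheses of Proposition~\ref{prop:hide} for every $k\ge m$, with $\varepsilon=O(h/\sqrt\eta)$ and $c$ depending only on $b$. They have total mass $\asymp n$, and $d_{GH}(X,Y)\ge0.4$.
\end{prop}

\begin{proof}
Note that $h=o(\eta)$. We use a Reed--Solomon code. Let $T$ be the additive group of polynomials of degree at most $3$ over $\F_{2^l}$, so $|T|=n^2$. Fix eight field elements, and let $d_T(z,z')$ be the fraction of them at which $z$ and $z'$ differ. Then $d_T(z,z')\in[5/8,1]$ for $z\ne z'$.

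The matrix $d_T$ is translation invariant, and any two of the eight evaluations are independent. So it has eigenvalue $n^2(1-h)$ on constants, and eigenvalue $-n^2h/8$ on the $8(2^l-1)$ nontrivial characters that factor through an evaluation. It kills all other characters. The projection $P$ onto its kernel therefore satisfies $P_{zz'}=I_{zz'}+O(h^3)$.

Let $\pi_z$ be the columns of $P$. Index the characters of $T$ by $T$, and let $\chi_z$ be the image under $P$ of the character with index $z$. It is that character or zero. Then
\[\sum_z\pi_z\pi_z^T=P,\qquad\sum_z\chi_z\chi_z^T=n^2P,\qquad|\langle\pi_z,\chi_{z'}\rangle|\le1 .\]
Fix a map $z\mapsto x(z)$ from $T$ to $G$ whose fibres all have size $n$.

Let $X=G\sqcup T$, with metric $d_G$ on $G$, metric $M\eta\,d_T$ on $T$, and distance $1$ between the two parts. Over $x\in G$ we place points $v_x$ and $w_x$. Over $z\in T$ we place a point $v_z$ and four points $\xi_{z,\sigma,\tau}$. Put $\rho=(1-M\eta)/2$ and $\kappa=2\rho(1-h)$, and use the following data.
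\[
\begin{array}{c|c|c|c|c|c|c}
&\text{mass}&A&B&A'&B'&\psi\\\hline
v_x&1&q_x&\rho h^4q_x&0&0&-h^2\\
w_x&h^2&\rho q_x&q_x&0&0&1\\
v_z&1/n&0&0&M\eta\pi_z&0&0\\
\xi_{z,\sigma,\tau}&1/(4n)&\eta h^{-1}\sigma f_{x(z)}&0&\frac12M\eta\pi_z+\eta\tau\chi_z&\pi_z&0
\end{array}
\]
Let $K_2=A\odot B+A'\odot B'-\kappa\,\psi\otimes\psi$ and $K=K_1+K_2$. The diagonal of $K$ vanishes except at the $\xi$-points. The space $Y$ is obtained by splitting each $\xi$-point into eleven.

\emph{The metric.} Take as clusters the $n$ singletons $\{v_x\}$, the set of all $w_x$, and the set of all points over $T$. Values between different clusters are $1+O(\eta)$. For $x\ne x'$ we have $K(w_x,w_{x'})=M\eta+O(h)$. Over $T$,
\[K(v_z,v_{z'})=M\eta\,d_T(z,z'),\qquad K(v_z,\xi_{z'}),\ K(\xi_z,\xi_{z'})=M\eta\big(d_T(z,z')+I_{zz'}\big)+O(\eta).\]
After splitting, the values between distinct points over $T$ lie in $[0.6M\eta,1.2M\eta]$. So Lemma~\ref{lem:cluster} applies, with scale $0.6M\eta$ for the last two clusters. All masses are $\gtrsim1/n=\eta^b$, so $Y$ is thick, and likewise $X$.

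Now $Y$ has $n+2$ points at mutual distance at least $0.9$, while $X$ is a union of $n+1$ sets of diameter at most $0.1$. Hence $d_{GH}(X,Y)\ge0.4$.

\emph{The spectrum.} Fibres over $G$ have mass $1+h^2$, and fibres over $T$ have mass $2/n$. On the span of the indicators of the two parts, $K_1$ acts by the matrix $n\left(\begin{smallmatrix}1&2\\1&0\end{smallmatrix}\right)+o(n)$. Its other nonzero eigenvalues are $-2(1+h^2)$ and $-M\eta/(4h)$. So all its nonzero eigenvalues exceed $2$ in modulus, and its range is the pullback of $\ker Q\oplus\ker P$.

The fibre integrals of $A,B$ are fixed multiples of $q_x$ over $G$ and vanish over $T$. Those of $A',B'$ are fixed multiples of $\pi_z$ over $T$ and vanish over $G$. Those of $\psi$ vanish. So the range of $K_2$ is orthogonal to that of $K_1$. The three terms of $K_2$ also have orthogonal ranges, because $\sum q_x=0$ and $A$ is odd in $\sigma$ over $T$. In the notation of \eqref{eq:eig},
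\begin{align*}
g_{AA}&\sim2\eta^2/h^2,&g_{BB}&\sim2h^2,&g_{AB}&=O(h^2),\\
g_{A'A'}&\sim\eta^2n,&g_{B'B'}&=1/n,&g_{A'B'}&=M\eta/(2n).
\end{align*}
Also $\kappa\|\psi\|_2^2=1+o(1)$. Hence the nonzero eigenvalues of $K_2$ have moduli in $[\eta/2,1+o(1)]$. Splitting adds eigenvalues of size $O(M\eta/n)$. This proves (H1).

For (H2) we use the points $v_x$ and $v_z$. Their rows are
\[K_2(v_x,\cdot)=\langle q_x,B\rangle+\rho h^4\langle q_x,A\rangle+\kappa h^2\psi,\qquad K_2(v_z,\cdot)=M\eta\langle\pi_z,B'\rangle,\]
and both have $L^2$ norm $O(h)$. The eigenfunctions added by splitting vanish at these points. So at each such point $v$,
\[\sum_{i>m}|\alpha_i(v)|^2\le\frac2\eta\,\|K_2(v,\cdot)\|_2^2=O(h^2/\eta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to attain each of the two terms separately. Dropping coordinates preserves genericity and does not increase the Hausdorff distance, so we may work with a larger $k$. Apply Proposition~\ref{prop:hide} to either construction, and rescale the resulting pair into $\M(1,b)$. This multiplies both metrics by the same factor $\asymp n^{-1/b}=\eta$, and both embeddings by its square root. In each case $d_{GH}\gtrsim n^{-1/b}$.

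In the first construction, the first $n^{b+1}$ coordinates have equal images. Take the least admissible $n$ with $n^{b+1}\ge k$. Then $n^{-1/b}\gtrsim k^{-1/(b(b+1))}$.

In the second, the Hausdorff distance is $\lesssim n^{-1/2}$. For $\varepsilon>0$, take the least admissible $n$ for which this bound is at most $\varepsilon$. Then $n^{-1/b}\gtrsim\varepsilon^{2/b}$.
\end{proof}

\section{The Persistence and Euler Kernel Transforms}\label{sec:transforms}

Identify $\C^k$ with $\R^{2k}$. Following \cite{MOS}, the embedded transforms e-PKT$_k(X)$ and e-EKT$_k(X)$ are the PHT and ECT of the set $\Phi_k(X)$. The intrinsic transform i-PKT$_k(X)$ assigns to $v\in\mathbb S^{2k-1}$ the sublevel set persistence diagrams of $\langle v,\Phi_k\rangle$ on $X$. These exist, for example, when $X$ is triangulable.

\begin{cor}\label{cor:definable}
Let $X,Y\in\M(a,b)$ have images under $\Phi_k$ that are definable in a common o-minimal structure. If they have the same e-PKT$_k$ or the same e-EKT$_k$, then $d_{GH}(X,Y)\lesssim k^{-1/(b(b+1))}$. For $b>2$ this rate is optimal.
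\end{cor}

\begin{proof}
Compact definable sets with the same PHT or the same ECT are equal \cite{CMT,GLM}. Apply Theorem~\ref{thm:main} with $\varepsilon=0$. Finite sets are definable, so optimality follows from Theorem~\ref{thm:lower}.
\end{proof}

\begin{cor}\label{cor:PKT}
Let $\mathrm{PKT}_k$ denote either the i-PKT$_k$ or the e-PKT$_k$, and assume that its degree $0$ diagrams exist for $X$ and $Y$.
\begin{enumerate}
\item[(i)] If $X,Y\in\M(a,b)$ and these diagrams are within bottleneck distance $\varepsilon$ in every direction, then $d_{GH}(X,Y)\lesssim(\varepsilon+k^{-1/b})^{16/((b+2)^2(b+6))}$.
\item[(ii)] If $X,Y$ are compact with measures of full support, and these diagrams agree for all $k$ and all directions, then $X$ and $Y$ are isometric.
\end{enumerate}
\end{cor}

\begin{proof}
For either transform, the earliest birth of an infinite bar in degree $0$ and direction $v$ is $\min_X\langle v,\Phi_k\rangle$. A matching of finite cost pairs infinite bars with infinite bars. So these minima differ by at most $\varepsilon$ for $X$ and $Y$. The Hausdorff distance between compact convex sets is the uniform distance between their support functions. Hence $d_H(\conv\Phi_k(X),\conv\Phi_k(Y))\le\varepsilon$. Now apply Theorems~\ref{thm:hull} and~\ref{thm:inj}.
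\end{proof}

\section{Conclusion}

For $b>2$, the largest Gromov--Hausdorff distance between spaces in $\M(a,b)$ whose $k$-dimensional embeddings are within $\varepsilon\le1$ has order exactly $\varepsilon^{2/b}+k^{-1/(b(b+1))}$. The following questions remain open here.
\begin{itemize}
\item What are the optimal rates for $b\le2$? Theorem~\ref{thm:main} applies, but Proposition~\ref{prop:hide} does not.
\item What is the optimal rate for Riemannian manifolds of bounded geometry? Our extremal spaces are finite and have very uneven measures.
\item What is the optimal rate for the persistence kernel transforms without definability, and is there an inverse theorem for the intrinsic Euler transform?
\end{itemize}

\end{document}
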